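\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,stmaryrd}
\usepackage[margin=1in]{geometry}
\usepackage{parskip}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\F{\mathbb{F}}
\def\cO{\mathcal{O}}
\def\cC{\mathcal{C}}
\def\cP{\mathcal{P}}
\def\cZ{\mathcal{Z}}
\def\D{\mathcal{D}}
\def\fg{\mathfrak{g}}
\def\fb{\mathfrak{b}}
\def\ft{\mathfrak{t}}
\def\fn{\mathfrak{n}}
\def\fm{\mathfrak{m}}
\def\ol{\overline}
\def\wh{\widehat}
\def\ssm{\smallsetminus}
\def\lb{\llbracket}
\def\rb{\rrbracket}
\def\der{\mathrm{der}}
\def\fr{\mathrm{fr}}
\def\Nm{\mathrm{N}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
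\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\lcm}{lcm}

\title[Sparsity and the fiber over weight zero]{Sparsity of automorphic points and the fiber over weight zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be a CM field, $k$ a finite field and $G/W(k)$ a split connected reductive group. A theorem of Childers places suitable representations $\ol\rho:\Gal(\ol F/F)\to G(k)$ in smooth nearly ordinary families, of an explicit dimension $r$, whose geometric points of parallel Hodge--Tate weight have positive codimension. We give a short proof. Ramakrishna's auxiliary primes can be chosen so that the fiber of the family over weight zero is the reduced closed point. The weights of the family then span at least $r+1$ dimensions, while parallel weights lie in finitely many subspaces of dimension $r$. The argument also applies when $\ol\rho$ is split at the places above $p$.
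\end{abstract}

\maketitle

\section{Introduction}

\subsection{Families over CM fields}
For odd two-dimensional representations over $\Q$, modular points are often dense in deformation space \cite{gm,bockle}. Over an imaginary CM field one expects the opposite behavior. Hodge symmetry ties the Hodge--Tate weights of a pure motive at an embedding to those at the conjugate embedding. Weights related in this way are called \emph{parallel}, and a general $p$-adic family has no reason to respect the relation.

Calegari and Mazur \cite[\S7]{cm} constructed families violating it for $\GL_2$ over imaginary quadratic fields. Loeffler \cite{loeffler} pointed out that the resulting sparsity should be understood in the rigid analytic topology. The following extension is due to Childers \cite[Thm.~1.1]{childers}.

\begin{thm}\label{mainthm}
Let $G/W(k)$ be a nontrivial split connected reductive group of semisimple rank $d$, where $k$ is finite of characteristic $p\gg_G0$. Let $F$ be an imaginary CM field, Galois over $\Q$, such that $[F(\mu_p):F]=p-1$ and the places of its maximal real subfield above $p$ split in $F$. Let $\Sigma$ be a finite set of places including those above $p$, and suppose that $\ol\rho:\Gamma_{F,\Sigma}\to G(k)$ has the following properties.
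\begin{enumerate}
\item Its image contains $G^{\der}(k)$.
\item At each $v\in\Sigma$ with $v\nmid p\infty$ it admits a liftable deformation condition $\cP_v$ whose tangent space has dimension $h^0(\Gamma_v,\fg^0)$.
\item At each $v\mid p$ it is nearly ordinary and non-split, and its composite with each simple root is neither trivial nor cyclotomic.
\end{enumerate}
Put $r=d[F:\Q]/2$. Then $\ol\rho$ has a finitely ramified lift
\[ \rho:\Gamma_F\to G(W(k)\lb X_1,\ldots,X_r\rb), \]
nearly ordinary above $p$, whose geometric specializations of parallel Hodge--Tate weight lie in an analytic subset of positive codimension of the rigid open unit ball $\D^r$.
\end{thm}

We reprove this in the sharper form of Theorem~\ref{final}, which also contains the refinement in \cite[\S8]{childers}. As there, $\rho$ is a universal deformation. We do not need $F$ to be Galois or any place above $p$ to split. Hypothesis (3) is replaced by a weaker condition which permits split representations, a possibility raised at the end of \cite[\S8]{childers}.

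\subsection{The fiber over weight zero}
The weights of a nearly ordinary representation have $2r$ coordinates, and the parallel ones lie in finitely many linear subspaces of dimension $r$. It therefore suffices to find a family on which $r+1$ of the coordinates are linearly independent functions.

The maximal ideal of $W(k)\lb X_1,\ldots,X_r\rb$ needs exactly $r+1$ generators, because $p$ counts as one of them. So it is enough that the equations ``weight $=0$'' generate this ideal. In other words, $\ol\rho$ should have no nontrivial deformation of weight zero to $k[\epsilon]$, and none at all to $W(k)/p^2$. The weight zero deformation problem has expected relative dimension $-r$, so its dual Selmer group never vanishes. This lets the auxiliary primes that make the family smooth remove the unwanted deformations at the same time.

\subsection{Earlier work}
The proof in \cite{childers} starts from a smooth family. It uses the Bloch--Kato groups to put Hodge--Tate cocharacters in the dominant chamber, translates parallel weight into a condition on tangent vectors, and studies cohomology with infinitely many ramified primes in order to move the tangent space. These three steps are absent here, and no result of \cite{childers} is used.

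The auxiliary primes and the reciprocity argument are Ramakrishna's \cite{r-lift,r-def}, as organized by Taylor \cite{taylor} and extended to general $G$ by Patrikis \cite{pat}. Our local conditions, our choice of Frobenius and our bound on $p$ are adapted from \cite{pat} and \cite{childers}. Breaking parallel weight by means of an auxiliary prime is the idea of \cite{cm}, and cutting out parallel weights by logarithms follows \cite{loeffler}. Primes at which a given lift modulo $p^n$ fails the local condition were used by Khare and Ramakrishna \cite{kr}, and by Patrikis \cite{pat2}, to force ramification. What we add is their application to the fiber over weight zero, together with the count of $r+1$ against $r$.

\subsection{Organization}
Section~\ref{notation} lists the notation and hypotheses, and Section~\ref{deftheory} prepares the local conditions. Section~\ref{rammethod} constructs the family. Section~\ref{sparse} examines its weights and completes the proof.

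\section{Basic notation}\label{notation}

Put $\cO=W(k)$ and $E=\cO[1/p]$. In $G$ fix a Borel subgroup $B=TN$, with simple roots $\Delta$, Weyl group $W_G$, root homomorphisms $u_\beta$ and root vectors $e_\beta$. Fraktur letters denote Lie algebras over $k$, and $\fg^0$ is that of $G^{\der}$. Let $\delta$ be the sum of the positive coroots, $h$ the largest Coxeter number of a simple factor, and $z$ the order of the center of the simply connected cover $G^{\mathrm{sc}}$ of $G^{\der}$. For a subfield $k'\subset k$, let $G(k')^+$ be the image of $G^{\mathrm{sc}}(k')$.

We assume that $d\geq1$. (If $G$ is a nontrivial torus, then $r=0$. In that case Theorem~\ref{mainthm} follows on twisting the Teichm\"uller lift by an irrational power of the pro-$p$ part of the cyclotomic character.)

The field $F$ is any imaginary CM field, with complex conjugation $c$, and $r=d[F:\Q]/2\geq 1$. The finite set $\Sigma$ contains the places above $p$ and $\infty$, and $\Gamma_{F,\Sigma}$ is the largest quotient of $\Gamma_F=\Gal(\ol F/F)$ unramified outside $\Sigma$. We write $\Gamma_v\supset I_v$ for decomposition and inertia groups, $\kappa$ for the cyclotomic character, and $h^i=\dim_kH^i$. Homomorphisms are continuous. Fix $\ol\rho:\Gamma_{F,\Sigma}\to G(k)$ and a lift $\nu:\Gamma_{F,\Sigma}\to(G/G^{\der})(\cO)$ of its abelianization. All lifts of $\ol\rho$, local or global, are required to have abelianization $\nu$.

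A representation $\Gamma_F\to G(\ol\Q_p)$ that is Hodge--Tate above $p$, for instance a geometric one, has a Hodge--Tate cocharacter $[\mu_\tau]\in X_*(T)/W_G$ for each $\tau:F\to\ol\Q_p$. It has \textbf{parallel weight} if there is a central cocharacter $\omega$ with $[\mu_{\tau c}]=[\omega-\mu_\tau]$ for all $\tau$.

We work under the following hypotheses.
\begin{enumerate}
\item[(H1)] $[F(\mu_p):F]=p-1$ and $p-1>\max\{8z,\ (h-1)\lcm(2,z)\}$.
\item[(H2)] $G(k')^+\subset\ol\rho(\Gamma_F)\subset Z_G(k)G(k')$ for some subfield $k'\subset k$.
\item[(H3)] At each $v\in\Sigma$ with $v\nmid p\infty$ we are given a liftable deformation condition $\cP_v$ whose tangent space has dimension $h^0(\Gamma_v,\fg^0)$.
\item[(H4)] At each $v\mid p$ we have $\ol\rho(\Gamma_v)\subset B(k)$ and $H^0(\Gamma_v,\fg/\fb)=H^0(\Gamma_v,(\fg/\fb)(1))=0$.
\end{enumerate}
In (H4) one may first conjugate by an element of $G(\cO)$ depending on $v$, which we suppress. By (H1) we have $p\geq11$, $p\nmid z$ and $p>2h-1$. In particular the Killing form $(\ ,\ )$ on $\fg^0$ is nondegenerate \cite[I.4.8]{ss}, and we use it to identify $\fg^0$ with its dual.

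Twice we use the following observation, which holds because each kernel has index at least $p$.
\begin{equation}\label{avoid}
\text{\emph{The kernels of fewer than $p$ nonzero homomorphisms to $k$ cannot cover a group.}}
\end{equation}

\section{Deformation theory}\label{deftheory}

\subsection{Introduction}
This section recalls the standard formalism, reduces to simple groups, and defines two local conditions above $p$.

\subsection{Deformation conditions}
We follow \cite[\S3]{pat}. Coefficient rings $A$ are complete local Noetherian $\cO$-algebras with residue field $k$. A deformation is a lift up to conjugation by $\wh G(A)=\ker(G(A)\to G(k))$. A \textbf{deformation condition} at $v$ is a $\wh G$-stable subfunctor of the lifts of $\ol\rho|_{\Gamma_v}$ which is represented by a quotient of the universal lifting ring. It has a tangent space $L_v\subset H^1(\Gamma_v,\fg^0)$. It is \textbf{liftable} if it is formally smooth, and its ring is then a power series ring over $\cO$ in $\dim L_v+\dim\fg^0-h^0(\Gamma_v,\fg^0)$ variables.

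Any two lifts to $\cO/p^2$ are related by $\rho'=\exp(p\xi)\rho$ for a cocycle $\xi$. If both satisfy the condition, then the class of $\xi$ lies in $L_v$.

Suppose we have conditions $\cC=(\cC_v)$ at a finite set of places $S\supset\Sigma$. The Selmer group $\Sel(\cC)\subset H^1(\Gamma_{F,S},\fg^0)$ consists of the classes restricting into $L_v$ at every $v\in S$. The dual Selmer group $\Sel^*(\cC)\subset H^1(\Gamma_{F,S},\fg^0(1))$ is defined likewise by the annihilators $L_v^\perp$ under local duality. Mazur's obstruction theory and Wiles's formula give the following \cite[\S\S3.2--3.3]{pat}.

\begin{prop}\label{standard}
Assume $H^0(\Gamma_F,\fg^0)=H^0(\Gamma_F,\fg^0(1))=0$. The deformations unramified outside $S$ and satisfying $\cC$ have a universal ring, with tangent space $\Sel(\cC)$, and
\[ \dim\Sel(\cC)-\dim\Sel^*(\cC)=\sum_{v\in S}\bigl(\dim L_v-h^0(\Gamma_v,\fg^0)\bigr). \]
If every $\cC_v$ is liftable and $\Sel^*(\cC)=0$, this ring is a power series ring over $\cO$.
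\end{prop}

\subsection{Reduction to simple groups}\label{reduction}
Let $G_1,\ldots,G_n$ be the simple factors of the adjoint group, and $\ol\rho_i$ the projections of $\ol\rho$. The isogeny $G\to G/G^{\der}\times\prod G_i$ is \'etale because $p\nmid z$. Hence a lift of $\ol\rho$ is the same thing as a tuple of lifts of the $\ol\rho_i$. Hypotheses (H1), (H2) and (H4) pass to each $\ol\rho_i$. So does (H3), by the next lemma, which is needed only when $n>1$.

\begin{lem}\label{product}
A condition $\cP_v$ as in \textup{(H3)} is a product of conditions of the same kind for the $\ol\rho_i$.
\end{lem}

\begin{proof}
The ring $A$ of $\cP_v$ is a power series ring over $\cO$ in $\sum\dim G_i$ variables. Let $A_i\subset A$ be the image of the universal lifting ring of $\ol\rho_i|_{\Gamma_v}$. For $v\nmid p$ the generic fiber of that lifting ring has dimension $\dim G_i$ \cite{bp,bg}, so $\dim A_i\leq1+\dim G_i$.

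Thus $A'=A_1\wh\otimes_\cO\cdots\wh\otimes_\cO A_n$ surjects onto $A$ and has dimension at most $\dim A$. Completed tensor product with a torsion-free compact $\cO$-module is exact, so $A'$ embeds in the power series ring $A^{\wh\otimes n}$ and is a domain. It follows that $A'=A$ and that $\dim A_i=1+\dim G_i$. Each factor has an $\cO$-point, and therefore inherits liftability and stability under conjugation from the product. Its dimension then gives the required dimension of its tangent space.
\end{proof}

\emph{From here through \S\ref{parallel}, the group $G$ is simple and adjoint.} Thus $\fg^0=\fg$, and $\Delta$ is a basis of $X^*(T)$.

\subsection{Nearly ordinary deformations}
Let $v\mid p$ and $n_v=[F_v:\Q_p]$. Write $\ol\chi_v:\Gamma_v\to T(k)$ for the projection of $\ol\rho|_{\Gamma_v}$, and $[\ol\chi_v]$ for its Teichm\"uller lift. By local class field theory, the largest torsion-free abelian pro-$p$ quotient $\Pi_v$ of $\Gamma_v$ is isomorphic to $\Z_p^{n_v+1}$.

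\begin{defn}
A lift to $A$ satisfies the \textbf{nearly ordinary condition} $\cP_v$ if some $\wh G(A)$-conjugate takes values in $B(A)$ and projects to $[\ol\chi_v]\chi_v$, with $\chi_v:\Pi_v\to\wh T(A)$. It satisfies the \textbf{weight zero condition} $\cZ_v$ if moreover $\chi_v$ is unramified.
\end{defn}

The requirement that $\chi_v$ factor through $\Pi_v$ is automatic unless $\mu_p\subset F_v$.

\begin{lem}\label{atp}
The character $\chi_v$ depends only on the deformation. Both $\cP_v$ and $\cZ_v$ are deformation conditions, and $\cP_v$ is liftable. Their tangent spaces have the respective dimensions
\[ h^0(\Gamma_v,\fg)+n_v\dim\fb\qquad\text{and}\qquad h^0(\Gamma_v,\fg)+n_v\dim\fn. \]
\end{lem}

\begin{proof}
Consider the representable functor of pairs consisting of a lift and a fixed point in $(G/B)(A)$ reducing to the base point. Forgetting the fixed point is injective on tangent spaces, since $H^0(\Gamma_v,\fg/\fb)=0$, and so is a closed immersion. Hence the conjugating element is unique up to $\wh B(A)$, and $\chi_v$ is well defined. The remaining requirements on $\chi_v$ are closed conditions.

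Since $\fn^*\cong\fg/\fb$, local duality and (H4) give $H^2(\Gamma_v,\fn)=0$. To lift across a small surjection with kernel $J$, first lift $\chi_v$, which is possible as $\Pi_v$ is a free $\Z_p$-module. The remaining obstruction lies in $H^2(\Gamma_v,\fn)\otimes J=0$.

By (H4), $H^0(\Gamma_v,\fb)=H^0(\Gamma_v,\fg)$ and $H^1(\Gamma_v,\fb)$ injects into $H^1(\Gamma_v,\fg)$. The map $H^1(\Gamma_v,\fb)\to\Hom(\Gamma_v,\ft)$ is onto. By the Euler characteristic formula its kernel has dimension
\[ h^1(\Gamma_v,\fn)-h^0(\Gamma_v,\fn)+h^0(\Gamma_v,\fb)-d=n_v\dim\fn+h^0(\Gamma_v,\fg)-d. \]
The two tangent spaces are the preimages of subspaces of dimensions $(n_v+1)d$ and $d$.
\end{proof}

\subsection{Non-split representations}
Suppose $\ol\rho(\Gamma_v)\subset B(k)$. For $\beta\in\Delta$, the $\beta$-coordinate of the $N$-part of $\ol\rho|_{\Gamma_v}$ is a cocycle valued in $k(\beta\circ\ol\chi_v)$. Following \cite{childers}, call $\ol\rho|_{\Gamma_v}$ \textbf{non-split} if none of these cocycles is a coboundary. The next lemma serves only to show that our hypotheses cover Theorem~\ref{mainthm}.

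\begin{lem}\label{nonsplit}
Assume \textup{(H1)}. If $\ol\rho|_{\Gamma_v}$ is non-split and $\beta\circ\ol\chi_v\neq1,\ol\kappa$ for all $\beta\in\Delta$, then \textup{(H4)} holds at $v$.
\end{lem}

\begin{proof}
The group $\ol\rho(\Gamma_v)\cap N(k)$ has index prime to $p$ in $\ol\rho(\Gamma_v)$, so each of the $d<p$ simple root coordinates is a nonzero homomorphism on it. By \eqref{avoid} it contains an element $u$ whose simple root coordinates $c_\beta$ are all nonzero. Put $e=\sum c_\beta e_\beta$, and complete $e$ and $d\delta(1)$ to an $\mathfrak{sl}_2$-triple by an element $f$ of height $-1$.

The operator $\ad e$ is injective in each negative height. Indeed, suppose that it kills $X\neq0$ of height $-j<0$, and let $i$ be least with $(\ad f)^iX=0$. Applying $\ad e$ gives $i(2j+i-1)=0$ in $k$. This is impossible, because $j+i-1\leq h-1$ and $p>2h-2$.

An invariant of $\fg/\fb$ or $(\fg/\fb)(1)$ is an eigenvector of the unipotent element $u$, hence is fixed by $u$. As $\Ad u-1$ raises height with leading term $\ad e$, such a vector lies in the height $-1$ part of $\fg/\fb$. There $\Gamma_v$ acts through the characters $(\beta\circ\ol\chi_v)^{-1}$, none of which is $1$ or $\ol\kappa^{-1}$.
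\end{proof}

\section{The method of Ramakrishna}\label{rammethod}

\subsection{Introduction}
We show that one auxiliary prime can exclude a Selmer class, a dual Selmer class and a lift modulo $p^2$ simultaneously. Iterating this step produces the family.

\subsection{Representations with large image}
Put $H=G(k')^+$. We use three standard facts, valid since $p\geq11$ and $p\nmid z$. The group $H$ is perfect, and $G(k')/H$ is abelian of order dividing $z$ \cite{steinberg}. The $k[H]$-module $\fg$ is irreducible and nontrivial \cite{steinberg}, \cite[\S3]{pat}. Finally $H^1(H,\fg)=0$ \cite{volklein}; compare \cite[\S6]{pat}.

Let $K=F(\ol\rho,\mu_p)$, so that $\Gal(K/F)\subset G(k')\times\F_p^\times$. Its commutator subgroup is $H\times1$, which has index prime to $p$. Therefore $H^0$ and $H^1$ of $\Gal(K/F)$ vanish on both $\fg$ and $\fg(1)$. In particular Proposition~\ref{standard} applies, and by inflation--restriction
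\begin{equation}\label{restrict}
\text{\emph{a nonzero class in $H^1(\Gamma_F,\fg)$ or $H^1(\Gamma_F,\fg(1))$ is nonzero on $\Gamma_K$.}}
\end{equation}

Let $a$ generate $\F_p^\times$ and put $m=\lcm(2,z)$. Taking the $m$th power of an element above $a$ shows that $\Gal(K/F)$ contains $H\times\{a^m\}$. Let $t=\delta(a^{m/2})\in H$. A root of height $j$ takes the value $a^{mj}$ on $t$, and this is not $1$ by (H1). Fix a simple root $\alpha$ and an element $\sigma\in\Gamma_F$ with
\[ \ol\rho(\sigma)=t,\qquad \ol\kappa(\sigma)=a^m=\alpha(t). \]
Replacing $\sigma$ by its prime-to-$p$ part, we arrange that it has order prime to $p$ in every finite quotient of $\Gamma_F$.

The operator $1-\Ad t$ is invertible on $\fg/\ft$. Consequently each lift of $t$ to $G(A)$ is $\wh G(A)$-conjugate to a unique element of $T(A)$, and the conjugating element is unique up to $\wh T(A)$.

\subsection{Ramakrishna primes}
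A \textbf{Ramakrishna prime} is a place $q\notin\Sigma$, with a choice of decomposition group, whose arithmetic Frobenius $\fr_q$ agrees with $\sigma$ on $K$. Let $\iota_q$ generate the largest pro-$p$ quotient of $I_q$. The condition $\cP_q$ consists of the $\wh G(A)$-conjugates of the lifts
\[ \fr_q\mapsto s,\quad \iota_q\mapsto u_\alpha(x)\qquad(s\in T(A)\text{ lifting }t,\quad \alpha(s)=\Nm q,\quad x\in\fm_A). \]
By the preceding paragraph this is a deformation condition. It is liftable because $s$ and $x$ can be lifted; compare \cite[\S4.2]{pat}.

Let $U_q\cong\ft$ be the unramified subspace of $H^1(\Gamma_q,\fg)$. Taking $A=k[\epsilon]$ shows that the tangent space $L_q$ is spanned by $\ker(d\alpha)\subset U_q$ and one ramified class valued in $ke_\alpha$. Hence
\begin{equation}\label{hyperplane}
\dim L_q=\dim U_q=h^0(\Gamma_q,\fg)=d,\qquad\dim(L_q+U_q)=d+1.
\end{equation}

\begin{lem}\label{cheb}
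Let $S\supset\Sigma$ be finite, and let $\phi\in H^1(\Gamma_{F,S},\fg(1))$ and $\psi\in H^1(\Gamma_{F,S},\fg)$ be nonzero. There is a Ramakrishna prime $q\notin S$ with $\phi_q\notin L_q^\perp$ and $\psi_q\notin L_q$. If a lift $\rho_2:\Gamma_{F,S}\to G(\cO/p^2)$ is also given, we may require that $\rho_2$ fail $\cP_q$.
\end{lem}

\begin{proof}
Work in a finite Galois extension containing $K(\mu_{p^2})$ through which all the data factor. For each requirement we construct a nonzero homomorphism $\ell:\Gamma_K\to k$ such that the requirement holds whenever $\fr_q=\gamma\sigma$ with $\gamma\in\Gamma_K$ and $\ell(\gamma)\neq0$. Then \eqref{avoid} provides a common $\gamma$, and the \v Cebotarev density theorem provides $q$.

\emph{The class $\phi$.} As $\sigma$ has order prime to $p$, we may represent $\phi$ by a cocycle vanishing at $\sigma$. Put $\ell(\gamma)=(\phi(\gamma),e_\alpha)$. By \eqref{restrict} and irreducibility, $\phi(\Gamma_K)$ spans $\fg(1)$, so $\ell\neq0$. At $q$ we have $ke_\alpha\cong k(1)$, and $(\phi_q,e_\alpha)\in H^1(\Gamma_q,k)$ is the unramified character sending $\fr_q$ to $\ell(\gamma)$. By local class field theory, a nonzero unramified character pairs nontrivially with every ramified class in $H^1(\Gamma_q,k(1))$. Thus $\ell(\gamma)\neq0$ implies $\phi_q\notin L_q^\perp$.

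\emph{The class $\psi$ and the lift $\rho_2$.} We treat these together. Let $(\varrho,A,\pi)$ be either $(\exp(\epsilon\psi)\ol\rho,k[\epsilon],\epsilon)$ or $(\rho_2,\cO/p^2,p)$. In both cases we want $\varrho$ to fail $\cP_q$. Conjugate so that $s=\varrho(\sigma)$ lies in $T(A)$. Then $\alpha(s)=\kappa(\sigma)$ in $A$, since the two sides have the same reduction and have order prime to $p$. Define homomorphisms $\eta:\Gamma_K\to\fg$ and $b:\Gamma_K\to k$ by
\[ \varrho(\gamma)=\exp(\pi\eta(\gamma)),\qquad\kappa(\gamma)=1+\pi b(\gamma)\ \text{ in }A. \]
Write $X_\ft$ for the $\ft$-component of $X\in\fg$. The element $\varrho(\gamma\sigma)$ is $\wh G(A)$-conjugate to $\exp(\pi\eta(\gamma)_\ft)s$. So $\varrho$ fails $\cP_q$ as soon as
\[ \ell(\gamma):=d\alpha(\eta(\gamma)_\ft)-b(\gamma)\neq0. \]

We claim that $\eta\neq0$. For $k[\epsilon]$ this is \eqref{restrict}. For $\cO/p^2$ we use the computation of \cite[IV.3.4]{serre}. Put $u=u_\alpha(1)$, choose $g\in\Gamma_F$ above $(u,1)\in\Gal(K/F)$, and write $\varrho(g)=\exp(pY)u$. On $\fg$ we have $(\Ad u-1)^4=0$, whence $\sum_{i=0}^{p-1}\Ad u^i=(\Ad u-1)^{p-1}=0$. Therefore $\varrho(g^p)=u_\alpha(p)$, that is, $\eta(g^p)=e_\alpha$.

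The map $\eta$ is $\Gamma_F$-equivariant, so its image spans $\fg$, while $b$ is $\Gamma_F$-invariant. If $\ell$ were zero, then $X\mapsto d\alpha(X_\ft)$ would be a nonzero $\Gamma_F$-invariant functional on $\fg$. No such functional exists.
\end{proof}

\subsection{Shrinking the fiber over weight zero}
Let $Q$ be a finite set of Ramakrishna primes. Let $\cP_Q$ be the collection $(\cP_v)_{v\in\Sigma\cup Q}$, with no condition at infinity, and let $\cZ_Q$ be obtained from it by using $\cZ_v$ at every $v\mid p$. Denote the universal rings by $R_Q\twoheadrightarrow R_Q^0$, and the functor represented by $R_Q^0$ by $\Def_Q^0$.

In the formula of Proposition~\ref{standard}, the infinite places contribute $-\frac12[F:\Q]\dim\fg$. The finite places away from $p$ contribute nothing, by (H3) and \eqref{hyperplane}. Lemma~\ref{atp} therefore gives
\begin{equation}\label{numerology}
\dim\Sel(\cP_Q)-\dim\Sel^*(\cP_Q)=r=\dim\Sel^*(\cZ_Q)-\dim\Sel(\cZ_Q).
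\end{equation}

\begin{prop}\label{key}
There is a set $Q$ for which $R_Q\cong\cO\lb X_1,\ldots,X_r\rb$ and $R_Q^0=k$.
\end{prop}

\begin{proof}
Start with any $Q$. Since $r>0$, by \eqref{numerology} we can choose
\begin{itemize}
\item a nonzero $\psi\in\Sel(\cP_Q)$, taken in the subspace $\Sel(\cZ_Q)$ if that is nonzero;
\item a nonzero $\phi\in\Sel^*(\cZ_Q)$, taken in the subspace $\Sel^*(\cP_Q)$ if that is nonzero.
\end{itemize}
If $\Def_Q^0(\cO/p^2)$ is nonempty, choose also an element $\rho_2$ of it. Take $q\notin\Sigma\cup Q$ from Lemma~\ref{cheb} and put $Q'=Q\cup\{q\}$. We claim that
\begin{enumerate}
\item[(a)] $\Sel^*(\cP_{Q'})\subset\Sel^*(\cP_Q)\ssm\{\phi\}$;
\item[(b)] $\Sel(\cZ_{Q'})\subset\Sel(\cZ_Q)\ssm\{\psi\}$;
\item[(c)] $\Def_{Q'}^0(\cO/p^2)\subset\Def_Q^0(\cO/p^2)\ssm\{\rho_2\}$, provided $\rho_2$ was chosen.
\end{enumerate}
Each of $\phi$, $\psi$, $\rho_2$ fails the condition at $q$. So it suffices to prove that everything on the left is unramified at $q$. We use the reciprocity law, that the local pairings of two global classes sum to zero, and the fact that $U_q^\perp$ is the unramified subspace of $H^1(\Gamma_q,\fg(1))$.

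Let $\xi\in\Sel^*(\cP_{Q'})$. It pairs to zero with $\psi$ at every place other than $q$, and hence at $q$ too. So $\xi_q$ annihilates $L_q+k\psi_q$, which equals $L_q+U_q$ by \eqref{hyperplane}. This proves (a).

Next let $\xi\in H^1(\Gamma_{F,\Sigma\cup Q'},\fg)$ restrict into the tangent spaces of $\cZ_Q$ at the places of $\Sigma\cup Q$, and suppose $\xi_q\in L_q+U_q$. By reciprocity $\xi_q$ pairs to zero with $\phi_q$. But $\phi_q$ annihilates $U_q$ and not $L_q$, so by \eqref{hyperplane} its kernel on $L_q+U_q$ is $U_q$. Thus $\xi$ is unramified at $q$. This proves (b).

For (c), write a lift on the left as $\exp(p\xi)\rho_2$. At the places of $\Sigma\cup Q$ both lifts satisfy $\cZ_Q$, so $\xi$ restricts into its tangent spaces. At $q$, comparing both lifts with an unramified member of $\cP_q(\cO/p^2)$ shows that $\xi_q\in L_q+U_q$. By the previous paragraph $\xi$ is unramified at $q$, and so is $\exp(p\xi)\rho_2$.

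By (a) and (b), after finitely many steps $\Sel^*(\cP_Q)$ and $\Sel(\cZ_Q)$ are zero, and further steps keep them zero. Proposition~\ref{standard} and \eqref{numerology} then show that $R_Q\cong\cO\lb X_1,\ldots,X_r\rb$ and that $R_Q^0$ is a quotient of $\cO$. In particular $\Def_Q^0(\cO/p^2)$ has at most one element. If it has one, then by (c) one more step makes it empty. A nonzero quotient of $\cO$ with no $\cO$-algebra map to $\cO/p^2$ is $k$.
\end{proof}

\section{Sparsity of automorphic points}\label{sparse}

\subsection{Introduction}
Fix $Q$ as in Proposition~\ref{key}. Let $\rho$ be the universal deformation over $R=\cO\lb X_1,\ldots,X_r\rb$, with characters $\chi_v$ for $v\mid p$. The kernel of $R\to R_Q^0=k$ is the maximal ideal $\fm=(p,X_1,\ldots,X_r)$. By the definition of $\cZ_v$, it is generated by the elements
\[ \beta(\chi_v(\gamma))-1\qquad(v\mid p,\quad\beta\in\Delta,\quad\gamma\in I_v). \]
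Choose $r+1$ of them, say $y_i=\beta_i(\chi_{v_i}(\gamma_i))-1$ for $0\leq i\leq r$, which form a basis of $\fm/\fm^2$. The series $\lambda_i=\log(1+y_i)$ are rigid analytic functions on $\D^r$.

\subsection{Parallel weights}\label{parallel}
The $\lambda_i$ satisfy no linear relation on the whole ball, but they satisfy one of finitely many at each point of parallel weight.

\begin{lem}\label{independent}
The functions $\lambda_0,\ldots,\lambda_r$ are linearly independent over $\ol\Q_p$.
\end{lem}

\begin{proof}
Write $y_i\equiv a_{i0}p+\sum_{j\geq1}a_{ij}X_j\pmod{\fm^2}$, with $(a_{ij})\in\GL_{r+1}(\cO)$. For $x\in\cO^r$ we have
\[ p^{-1}\lambda_i(px)\equiv a_{i0}+\sum_{j\geq1}a_{ij}x_j\pmod p. \]
As $x$ runs through $0$ and the standard basis vectors, these values form an invertible matrix.
\end{proof}

\begin{lem}\label{relations}
There are finitely many nonzero linear forms on $\ol\Q_p^{\,r+1}$ with the following property. If the specialization $\rho_x$ at $x\in\D^r(\ol\Q_p)$ is Hodge--Tate of parallel weight, then one of them vanishes at $(\lambda_0(x),\ldots,\lambda_r(x))$.
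\end{lem}

\begin{proof}
Let $\tau:F\to\ol\Q_p$ induce the place $v$. In any algebraic representation of $G$, the restriction $\rho_x|_{\Gamma_v}$ is a successive extension of the characters $\beta\circ([\ol\chi_v]\chi_{v,x})$, where $\beta$ runs through the weights. These characters are therefore Hodge--Tate. Their $\tau$-labeled weights are $\langle\beta,\mu_\tau\rangle$ for some $\mu_\tau\in X_*(T)$, and this $\mu_\tau$ represents the Hodge--Tate cocharacter of $\rho_x$ at $\tau$.

Identify the image of $I_v$ in $\Gamma_v^{\mathrm{ab}}$ with $\cO_{F_v}^\times$, with signs chosen so that $\kappa$ is the norm and has all weights $1$. By a theorem of Tate \cite[III, Appendix]{serre}, a Hodge--Tate character with labeled weights $m_\tau$ agrees with $u\mapsto\prod_\tau\tau(u)^{m_\tau}$ on an open subgroup of $\cO_{F_v}^\times$. If $\gamma_i$ corresponds to the unit $u_i$, then taking logarithms gives
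\begin{equation}\label{linear}
\lambda_i(x)=\sum_{\tau\text{ inducing }v_i}\langle\beta_i,\mu_\tau\rangle\log\tau(u_i).
\end{equation}

Let $\Psi$ contain one embedding from each conjugate pair. Since $G$ is adjoint, parallel weight means that $\mu_{\tau c}=-w_\tau\mu_\tau$ for all $\tau\in\Psi$, for some $w=(w_\tau)$ in the finite set $W_G^\Psi$. For fixed $w$, equation \eqref{linear} expresses the $r+1$ numbers $\lambda_i(x)$ as fixed linear combinations of the $d\cdot\#\Psi=r$ coordinates of $(\mu_\tau)_{\tau\in\Psi}$. They thus satisfy a nontrivial linear relation depending only on $w$.
\end{proof}

\subsection{The main theorem}
We return to a general reductive group.

\begin{thm}\label{final}
Let $F$ be an imaginary CM field and $G/\cO$ a split connected reductive group of semisimple rank $d\geq1$. Put $r=d[F:\Q]/2$, and suppose that $\ol\rho$ satisfies \textup{(H1)--(H4)}. Then there is a lift
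\[ \rho:\Gamma_F\to G(\cO\lb X_1,\ldots,X_r\rb) \]
with the following properties.
\begin{enumerate}
\item It is universal among the deformations that satisfy $\cP_v$ for $v\in\Sigma$ and whose projection to each $G_i$ satisfies Ramakrishna's condition at a certain finite set $Q_i$ and is unramified outside $\Sigma\cup Q_i$. In particular it is finitely ramified and nearly ordinary above $p$.
\item Some nonzero rigid analytic function on $\D^r$ vanishes at every $\ol\Q_p$-point $x$ for which $\rho_x$ is Hodge--Tate of parallel weight. In particular the geometric points of parallel weight have positive codimension.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose first that $G$ is simple and adjoint, and take $\rho$ from Proposition~\ref{key}. Substitute $(\lambda_0,\ldots,\lambda_r)$ into each of the forms of Lemma~\ref{relations}, and let $\Theta$ be the product of the results. It is an analytic function on $\D^r$ with coefficients in a finite extension $E'$ of $E$, and it vanishes at all the points in (2). Each factor is nonzero by Lemma~\ref{independent}, so $\Theta\neq0$ in the domain $E'\lb X_1,\ldots,X_r\rb$. Its norm to $E$ is the required function.

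In general, apply this to each $\ol\rho_i$. By \S\ref{reduction}, the resulting families and $\nu$ combine to a lift $\rho$ over the completed tensor product of their coefficient rings, and $\rho$ satisfies (1). That ring is a power series ring in $r$ variables. If $\rho_x$ is Hodge--Tate of parallel weight, then so is its projection to $G_1$. The function for $G_1$, pulled back to $\D^r$, therefore gives (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Hypothesis (H1) holds for $p\gg_G0$. Assumption (1) gives (H2) with $k'=k$, and assumption (2) is (H3). Assumption (3) gives (H4), by Lemma~\ref{nonsplit} applied to each simple factor. Now apply Theorem~\ref{final}.
\end{proof}

\end{document}
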